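\documentclass[twoside]{amsart}
\usepackage{amssymb}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\To}{\longrightarrow}
\newcommand{\op}[1]{\mathtt{#1}}

\begin{document}

\title{Finite ring spectra with and without units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every non-unital commutative $\Z_p$-algebra which is free as a module lifts to an $E_\infty$-algebra over the $p$-adic sphere once its product is multiplied by $p^6$. We deduce an arithmetic characterization of the algebras $\pi_0R\otimes\Q$, where $R$ is a finite $E_\infty$-ring spectrum.
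\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A coherently associative multiplication is built one cell at a time. The cells are Stasheff's associahedra \cite{Sta63}, or the unital associahedra of Muro and Tonks \cite{MT14} when there is also a homotopy unit. Spaces of trees play the same role in the commutative case \cite{Rob03}. A basic problem for these structures is to realize a given ring $\Lambda$ with free additive group. One asks for a coherent multiplication on a wedge of $0$-spheres which induces $\Lambda$ on $\pi_0$, and says then that $\Lambda$ \emph{lifts} to the sphere. Each cell contributes an obstruction in the stable homotopy groups of spheres.

The standard rings with $E_\infty$-lifts are commutative monoid rings, \'etale algebras \cite{Lur17}, and Witt vectors of perfect rings \cite{Lur18}. The Gaussian integers do not lift \cite{SVW99}, and further obstructions can be found in \cite{Dev20,Sza26}. Burklund discovered how to kill the obstructions in all arities at once, and made the Moore spectra $\Sph/p^k$ into $E_n$-rings \cite{Bur22}. There $k$ grows with $n$, and the conclusion is false for $n=\infty$ \cite{MNN15}.

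Here we prove that, in the absence of a unit, one fixed rescaling of the product removes every obstruction, even for $n=\infty$. If $I$ is any non-unital commutative $\Z_p$-algebra which is free as a module, then $\Z_p\oplus p^6I$ lifts to an $E_\infty$-ring (Theorem \ref{nonunital}). This follows from a general lifting theorem for maps of operads (Theorem \ref{lifting}).

Units bring in arithmetic. A finite-dimensional commutative $\Q$-algebra $A$ is $\pi_0R\otimes\Q$ for a finite $E_\infty$-ring $R$ if and only if, for every prime $p$, each residue field of $A\otimes\Q_p$ contains an unramified residue field of $A\otimes\Q_p$ (Theorem \ref{classification}). Thus $\Q\times K$ occurs for every number field $K$, and no Galois extension $K\neq\Q$ occurs by itself. Some number fields do occur: there is an $E_\infty$-ring $\Sph\vee\Sph\vee\Sph$ whose $\pi_0$ is an order in $\Q[x]/(x^3-x-1)$. For algebras over the unital associahedra, every number field occurs (Corollary \ref{last}).

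The idea of playing powers of $p$ against the Adams vanishing line is Burklund's, and the obstruction to units comes from the power operation of McClure and Hopkins \cite{Hop14}. The vanishing line alone cannot produce $E_\infty$-structures, because the symmetric groups have cohomology in infinitely many degrees. The new step, in Section \ref{cubes}, factors the rescaled commutative operad through an operad of finite free $\Sigma_r$-complexes. We do not claim that the exponent $6$ is optimal, and we do not determine which individual orders lift.

\section{Operads}

We work with $\infty$-categories. Fix a prime $p$, and let $v$ be the $p$-adic valuation and $\Sph_p$ the $p$-completed sphere. Tensor products of $\Sph_p$-modules are taken over $\Sph_p$, and $\Z_p$-modules are regarded as discrete $\Sph_p$-modules. For a space $T$ we write $T\otimes M=\Sigma^\infty_+T\wedge M$. Group actions are taken in the Borel sense, and $[X,Y]^G$ is the group of homotopy classes of equivariant maps.

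By an \emph{operad} we mean a symmetric operad with nothing in arity $0$ and only the identity in arity $1$. It consists of $\Sigma_r$-objects $\op O(r)$, $r\geq2$, and coherent compositions
$$\circ_i\colon \op O(a)\otimes\op O(b)\To\op O(a+b-1).$$
Formally, it is an algebra over the coloured operad of rooted trees. Hence lax symmetric monoidal functors preserve operads, and the aritywise tensor product of two operads is an operad. Operads in spaces are called \emph{topological}, and operads in $\Sph_p$-modules are called \emph{linear}. A map from a topological operad $\op O$ to a linear operad $\op E$ is a map $\op O\to\Omega^\infty\op E$.

The topological operads $\op{Com}$ and $\op{Ass}$ have $\op{Com}(r)=*$ and $\op{Ass}(r)=\Sigma_r$. An object $X$ of an $\Sph_p$-linear symmetric monoidal $\infty$-category has a linear operad $\op{End}_X$, formed by the mapping spectra from $X^{\otimes r}$ to $X$. A map $\op{Com}\to\op{End}_X$ is a non-unital $E_\infty$-structure on $X$.

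We regard $\Sph_p$ and $\Z_p$ as constant linear operads. For $a\in\Z_p$, let
$$[a]\colon\Z_p\To\Z_p$$
be the map of operads which is multiplication by $a^{r-1}$ in arity $r$. We use the same symbol for the induced endomorphism of $\op E\otimes\Z_p$, and for the map $\op{Com}\to\Z_p$ with values $a^{r-1}$. Composing an algebra structure with $[a]$ multiplies the binary product by $a$.

Let $\op O$ be a topological operad. Consider the rooted trees with leaves $1,\dots,r$ and at least two vertices, each vertex having at least two inputs. They form a poset under contraction of inner edges. Assign to such a tree the product, over its vertices, of the corresponding spaces of $\op O$, and let $L_r\op O$ be the homotopy colimit. Composition gives a $\Sigma_r$-map $L_r\op O\to\op O(r)$, and we put
$$D_{\op O}(r)=\operatorname{fib}\big(\Sigma^\infty_+L_r\op O\To\Sigma^\infty_+\op O(r)\big).$$
We recall the usual obstruction theory.

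\begin{lem}\label{obstruction}
Let $\pi\colon\op E\to\op E'$ be a map of linear operads with aritywise fibre $N$, and let $f\colon\op O\to\op E'$ be a map. A lift of $f$ to $\op E$ in arities $<r$ determines a class
$$\theta\in[D_{\op O}(r),N(r)]^{\Sigma_r},$$
which vanishes if and only if the lift extends to arity $r$. This class depends only on arities $\leq r$ and is natural in $\pi$.
\end{lem}

\begin{proof}
Every vertex of the trees above has fewer than $r$ inputs. So a map defined in arities $<r$ induces an equivariant map on $L_r\op O$. Extending it to arity $r$ amounts to extending this equivariant map along $L_r\op O\to\op O(r)$. This is the arity filtration of the Boardman--Vogt resolution \cite{BV73,BM06}. The partial lift therefore gives a commutative square of $\Sigma_r$-spectra
$$\begin{array}{ccc}
\Sigma^\infty_+L_r\op O&\To&\op E(r)\\
\downarrow&&\downarrow\\
\Sigma^\infty_+\op O(r)&\To&\op E'(r),
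\end{array}$$
and an extension is a diagonal filler. We let $\theta$ be the induced map on vertical fibres.
\end{proof}

We say that $\op O$ has \emph{slope} $d$ if each $D_{\op O}(r)$, forgetting the action, is equivalent to a CW spectrum of dimension at most $d(r-1)-2$. For instance, $L_r\op{Ass}$ is $\Sigma_r$ times the boundary of the associahedron $K_r$, so $\op{Ass}$ has slope $1$.

\section{Trees}

The space $L_r\op{Com}$ is the space of fully grown trees of Robinson and Whitehouse. They show that for $r\geq3$ it is a wedge of $(r-3)$-spheres, and that its reduced homology, restricted to $\Sigma_{r-1}\subset\Sigma_r$, is the regular representation over $\Z$ \cite{RW96}. A generator of this representation yields the following equivalence. The case $r=2$ holds because $L_2\op{Com}$ is empty.

\begin{prop}\label{trees}
For $r\geq2$ there is a $\Sigma_{r-1}$-equivariant equivalence
$$D_{\op{Com}}(r)\simeq(\Sigma_{r-1})_+\wedge\Sph^{r-3}.$$
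In particular, $\op{Com}$ has slope $1$.
\end{prop}

The subgroup $\Sigma_{r-1}$ has index $r$, and this will cost us a factor $p^{v(r)}$ in arity $r$. To control the accumulated cost, define $\lambda(2)=v(2)$ and, for $r\geq3$,
\begin{equation}\label{lambda}
\lambda(r)=v(r)+\max\{\lambda(a)+\lambda(b)\;:\;a,b\geq2,\ a+b-1=r\}.
\end{equation}

\begin{lem}\label{count}
We have $\lambda(r)\leq4(r-1)$ for all $r\geq2$.
\end{lem}

\begin{proof}
Put $m=r-1$. By \eqref{lambda}, $\lambda(r)$ is the maximum of $\sum_u v(|u|+1)$ over the binary trees with $m$ leaves. Here $u$ runs over all vertices, leaves included, and $|u|$ is the number of leaves lying at or above $u$.

Fix such a tree and a power $q=p^j$, $j\geq1$. Call $u$ \emph{marked} if $q$ divides $|u|+1$. The marked vertices form a forest. Assign each leaf to the first marked vertex on its path to the root, if there is one. A marked vertex $u$ with no child in the forest receives $|u|\geq q-1$ leaves. If it has exactly one child $u'$, it receives $|u|-|u'|$ leaves, which is a positive multiple of $q$. Hence at most $m/(q-1)$ marked vertices have fewer than two children. In any forest, the vertices with two or more children are no more numerous than those with none. So there are at most $2m/(q-1)$ marked vertices. Summing over $j$,
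$$\lambda(r)\leq\sum_{j\geq1}\frac{2m}{p^j-1}\leq\sum_{j\geq1}\frac{2m}{2^{j-1}}=4m.\qedhere$$
\end{proof}

\section{Little cubes}\label{cubes}

Let $\mathcal C_1\subset\mathcal C_2\subset\cdots\subset\mathcal C_\infty$ be the little cubes operads \cite{BV73}. We let the dimension of the cubes grow with the arity, and put
$$\op Q(r)=\mathcal C_r(r),\qquad r\geq2.$$
This is a suboperad of $\mathcal C_\infty$, since $a+b-1$ is larger than both $a$ and $b$. The space $\op Q(r)$ is equivariantly equivalent to the configuration space of $r$ points in $\mathbb R^r$. It is therefore $(r-2)$-connected, and it is equivalent to a finite free $\Sigma_r$-CW complex.

\begin{prop}\label{free}
The map $[p^4]\colon\Z_p\to\Z_p$ factors, as a map of linear operads, through the projection $\op Q\otimes\Z_p\to\Z_p$.
\end{prop}

\begin{proof}
By adjunction it suffices to lift $[p^4]\colon\op{Com}\to\Z_p$ to $\op Q\otimes\Z_p$.

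Let $\overline{\op Q}(r)$ be the fibre of $\op Q(r)\otimes\Z_p\to\Z_p$, and let
$$G_r=[D_{\op{Com}}(r),\overline{\op Q}(r)]^{\Sigma_r}.$$
This is a hypercohomology group of $\Sigma_r$ with coefficients in a complex of $\Z_p[\Sigma_r]$-modules. By Proposition \ref{trees}, the corresponding group for $\Sigma_{r-1}$ is $\widetilde H_{r-3}(\op Q(r);\Z_p)=0$. Restriction followed by transfer is multiplication by the index $r$. Hence
\begin{equation}\label{exponent}
p^{v(r)}G_r=0.
\end{equation}

Put $\mu(r)=4(r-1)-\lambda(r)$, which is non-negative by Lemma \ref{count}. By \eqref{lambda},
\begin{equation}\label{margin}
4(r-1)\geq\mu(r)+v(r),\qquad \mu(a)+\mu(b)\geq\mu(r)+v(r)\quad\text{if }a+b-1=r.
\end{equation}
Thus $\op Z(r)=p^{\mu(r)}\Z_p$ defines a suboperad $\op Z\subset\Z_p$, and $[p^4]$ takes values in it. We lift $[p^4]\colon\op{Com}\to\op Z$ along $\op Q\otimes\op Z\to\op Z$ by induction on the arity.

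Suppose that a lift is given in arities $<r$. Define $\op Z'$ in arities $\leq r$ by
$$\op Z'(s)=\op Z(s)\quad(s<r),\qquad\op Z'(r)=p^{v(r)}\op Z(r).$$
By \eqref{margin}, this is a suboperad of $\op Z$ in arities $\leq r$, and $[p^4]$ takes values in it. Our partial lift is also a partial lift along $\op Q\otimes\op Z'\to\op Z'$. By Lemma \ref{obstruction}, the obstruction for $\op Z$ is the image of the obstruction for $\op Z'$. Both obstruction groups are isomorphic to $G_r$, and the map between them is multiplication by $p^{v(r)}$. So the obstruction for $\op Z$ vanishes by \eqref{exponent}, and the lift extends.

Finally, compose the resulting map with $\op Q\otimes\op Z\to\op Q\otimes\Z_p$.
\end{proof}

\section{The Adams filtration}

For $w\geq0$ put
$$F_w=\operatorname{Tot}\big(\tau_{\geq w}(H\mathbb F_p^{\wedge\bullet+1})\big).$$
These spectra form the filtered model of the $\mathbb F_p$-synthetic sphere used in \cite{Bur22}. We have $F_0=\Sph_p$. The Whitehead tower is a lax symmetric monoidal functor, so $F=\{F_w\}$ is a graded $E_\infty$-algebra over $\Sph_p$. The maps $F_w\to F_0$ are coherently multiplicative.

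\begin{prop}\label{adams}
The spectrum $F_w$ is connective, the map $F_w\to\Sph_p$ identifies $\pi_0F_w$ with $p^w\Z_p$, and
$$\pi_iF_w=0\quad\text{for}\quad0<i<\tfrac23w-1.$$
\end{prop}

\begin{proof}
The spectral sequence of the totalization maps to the Adams spectral sequence of the sphere. Its term $E_2^{s,t}$ is the Adams term $\operatorname{Ext}^{s,t}$ if $t\geq w$, and is zero otherwise. These groups are finite, so the spectral sequence converges completely to $\pi_{t-s}F_w$.

The negative stems are zero. The stem $0$ consists of the groups $\operatorname{Ext}^{s,s}=\mathbb F_p$ with $s\geq w$. They survive because they survive in the Adams spectral sequence, and this gives the claim about $\pi_0$.

At every prime, $\operatorname{Ext}^{s,t}=0$ for $0<t-s<2s-3$ \cite[Theorem 3.4.5]{Rav86}. So a non-zero group in a stem $i=t-s>0$ has $3i\geq2t-3\geq2w-3$.
\end{proof}

We can now prove the general lifting theorem.

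\begin{thm}\label{lifting}
Let $d,e\geq0$, and let $b\geq\frac32(d+e)$ be an integer. Let $\op O$ be a topological operad of slope $d$, and let $\op E$ be a linear operad with $\pi_i\op E(r)=0$ for $i<-e(r-1)$. Then, for every map $f\colon\op O\to\op E\otimes\Z_p$, the map $[p^{b+4}]\circ f$ lifts along $\op E\to\op E\otimes\Z_p$.
\end{thm}

\begin{proof}
The weight $b(r-1)$ is additive under operadic composition. Hence $\op F(r)=F_{b(r-1)}$ is a linear operad, and it comes with a map $\op F\to\Sph_p$. By Proposition \ref{adams}, there is an isomorphism of operads $\pi_0\op F\cong\Z_p$ under which the induced map $\pi_0\op F\to\pi_0\Sph_p$ is $[p^b]$.

Tensoring the factorization of Proposition \ref{free} with $\op E$, we obtain a composite
$$f'\colon\op O\overset{f}{\To}\op E\otimes\Z_p\To\op E\otimes\op Q\otimes\Z_p\cong\op E\otimes\op Q\otimes\pi_0\op F.$$
There is a commutative square
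$$\begin{array}{ccc}
\op E\otimes\op Q\otimes\op F&\To&\op E\\
\downarrow&&\downarrow\\
\op E\otimes\op Q\otimes\pi_0\op F&\To&\op E\otimes\Z_p,
\end{array}$$
and the bottom arrow composed with $f'$ is $[p^{b+4}]\circ f$. It is therefore enough to lift $f'$ along the left arrow.

By Lemma \ref{obstruction}, the obstruction in arity $r$ lies in
$$[D_{\op O}(r),\op Q(r)\otimes Y]^{\Sigma_r},\qquad Y=\op E(r)\otimes\tau_{\geq1}F_{b(r-1)}.$$
By Proposition \ref{adams}, $\pi_iY=0$ for $i<\frac23b(r-1)-1-e(r-1)$. In particular $\pi_iY=0$ for $i\leq d(r-1)-2$.

The space $\op Q(r)$ is built from finitely many free cells, of dimensions $j\geq0$. Induction and coinduction agree for a finite group, so a cell of dimension $j$ contributes the group
$$[D_{\op O}(r),(\Sigma_r)_+\wedge\Sigma^jY]^{\Sigma_r}\cong[D_{\op O}(r),\Sigma^jY].$$
This is zero, because $D_{\op O}(r)$ has dimension at most $d(r-1)-2$. Hence all the obstruction groups vanish.
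\end{proof}

\begin{rem}
The factor $\op Q$ is not needed for $\op O=\op{Ass}$, since $D_{\op{Ass}}(r)$ is itself a wedge of free spheres. For $\op O=\op{Com}$, the groups $[D_{\op O}(r),Y]^{\Sigma_r}$ receive contributions from $\pi_iY$ for arbitrarily large $i$, so the connectivity of $Y$ alone does not make them vanish.
\end{rem}

\section{Algebras without units}

Let $W$ be the ring of integers of a finite unramified extension of $\Q_p$. Let $\Sph_W$ be the finite \'etale $E_\infty$-algebra over $\Sph_p$ with $\pi_0\Sph_W=W$ \cite[Theorem 7.5.0.6]{Lur17}. A \emph{lift} of a ring over $\Z$, $\Z_p$ or $W$ is a ring spectrum over $\Sph$, $\Sph_p$ or $\Sph_W$ respectively, which is a direct sum of copies of the base as a module and has the given ring as $\pi_0$.

\begin{thm}\label{nonunital}
Let $I$ be a non-unital commutative $W$-algebra which is free as a $W$-module. Then $W\oplus p^6I$ has an augmented $E_\infty$-lift.
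\end{thm}

\begin{proof}
Let $X$ be a free $\Sph_W$-module with $\pi_0X=I$, and let $\op E=\op{End}_X$, formed in $\Sph_W$-modules. Each $\op E(r)$ is a product of copies of $X$. The groups $\pi_i\Sph_p$ are finitely presented over $\Z_p$, so $\op E(r)$ is flat over $\Sph_p$. Thus $\op E\otimes\Z_p=\pi_0\op E$ is the ordinary endomorphism operad of the $W$-module $I$.

The product of $I$ is a map $f\colon\op{Com}\to\op E\otimes\Z_p$. Apply Theorem \ref{lifting} with $d=1$, $e=0$ and $b=2$. We obtain a non-unital $E_\infty$-structure on $X$ which induces the product $(x,y)\mapsto p^6xy$ on $I$. Multiplication by $p^6$ identifies this algebra with the subalgebra $p^6I\subset I$. The required lift is the unitalization $\Sph_W\oplus X$.
\end{proof}

The same argument applies in the presence of a differential.

\begin{cor}
Every finite-dimensional augmented commutative DG-algebra over $\Q_p$ is equivalent to $R[1/p]$, for an $E_\infty$-algebra $R$ over $\Sph_p$ which is a finite $\Sph_p$-module.
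\end{cor}

\begin{proof}
Choose a graded lattice $I$ in the augmentation ideal which is stable under the differential. After multiplying it by a power of $p$, it is also closed under the product. As a complex, $I\simeq X\otimes\Z_p$, where $X$ is a finite sum of shifts of $\Sph_p$ and of Moore spectra. Then $\op{End}_X\otimes\Z_p\simeq\op{End}_I$.

If the cells of $X$ have dimensions between $k$ and $l$, then $\op{End}_X(r)$ is $(k-rl)$-connective. So Theorem \ref{lifting} applies with $e=\max(0,2l-k)$. It gives a non-unital $E_\infty$-structure on $X$ with $X\otimes\Z_p\simeq p^cI$ for some $c$. Take $R=\Sph_p\oplus X$.
\end{proof}

At large primes, nilpotent algebras need no rescaling.

\begin{prop}\label{nilpotent}
In the situation of Theorem \ref{nonunital}, suppose that $I$ has finite rank and that $I^p=0$. Then $W\oplus I$ has an $E_\infty$-lift.
\end{prop}

\begin{proof}
The submodules $I\cap(I[1/p])^k$ form a multiplicative filtration of $I$ by direct summands. Choose a basis adapted to it. The basis elements have filtration degrees $w_i$ with $1\leq w_i<p$.

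Let $X$ be the free filtered $\Sph_W$-module on generators of these degrees, and let $\op E$ be its endomorphism operad in filtered modules. Then $\op E(r)$ is a sum of copies of $\Sph_W$, one for each tuple $(i_1,\dots,i_r,j)$ with $w_j\geq w_{i_1}+\dots+w_{i_r}$. The product of $I$ is a map $\op{Com}\to\pi_0\op E$, which we lift to $\op E$ using Lemma \ref{obstruction}.

If $r\geq p$ then $\op E(r)=0$. If $r<p$ then the order of $\Sigma_r$ is prime to $p$, so the obstruction group embeds in $[D_{\op{Com}}(r),\tau_{\geq1}\op E(r)]$. This group vanishes by Proposition \ref{trees}, because $\pi_i\Sph_p=0$ for $0<i<2p-3$. Now forget the filtration and adjoin a unit.
\end{proof}

\section{Algebras with units}

We now let the prime vary. Lifts can be assembled one prime at a time.

\begin{lem}\label{glue}
Let $\Lambda$ be a ring which is free of finite rank over $\Z$. If $\Lambda\otimes\Z_p$ has an $E_\infty$-lift for every $p$, then so does $\Lambda$. The same holds for $A_\infty$-lifts.
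\end{lem}

\begin{proof}
Let $\widehat R$ be the product of the given lifts, and put $\widehat\Lambda=\prod_p\Lambda\otimes\Z_p$. For $i>0$ the group $\pi_i\widehat R=\Lambda\otimes\pi_i\Sph$ is finite. Hence the rationalization of $\widehat R$ is the discrete ring $\widehat\Lambda\otimes\Q$. Let $R$ be the pullback of the diagram of ring spectra
$$\Lambda\otimes\Q\To\widehat\Lambda\otimes\Q\longleftarrow\widehat R.$$
The Mayer--Vietoris sequence shows that $R$ is connective, that $\pi_0R=\Lambda$, and that $\pi_iR=\pi_i\widehat R$ for $i>0$. A basis of $\Lambda$ therefore defines an equivalence from a wedge of spheres to $R$.
\end{proof}

\begin{thm}\label{classification}
The following conditions on a non-zero finite-dimensional commutative $\Q$-algebra $A$ are equivalent.
\begin{enumerate}
\item Some order in $A$ has an $E_\infty$-lift.
\item There is an $E_\infty$-ring $R$, finite as a spectrum, with $\pi_0R\otimes\Q\cong A$.
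\item For every prime $p$ and every residue field $L$ of $A\otimes\Q_p$, some residue field of $A\otimes\Q_p$ is unramified over $\Q_p$ and embeds in $L$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (1) implies (2).

Assume (2) and fix $p$. Since $R$ is finite, $KU_p\wedge R$ is a $K(1)$-local $E_\infty$-ring. Its $\pi_0$ therefore has a ring endomorphism $\psi$ with $\psi(x)\equiv x^p$ modulo $p$ \cite{Hop14}. Let $B$ be the quotient of this $\pi_0$ by its torsion ideal. It is a finite free $\Z_p$-algebra, and $\psi$ induces a lift of Frobenius on it. We have
$$B[1/p]\cong\bigoplus_i\pi_{2i}R\otimes\Q_p.$$
The homogeneous elements with $i\neq0$ are nilpotent, so $B[1/p]$ and $A\otimes\Q_p$ have the same residue fields.

Let $L$ be one of them. The map $B\to L$ factors through a local factor $B_0$ of $B$. Let $k$ be the residue field of $B_0$. By Hensel's lemma $B_0$ is an algebra over the Witt vectors $W(k)$, so $K=W(k)[1/p]$ embeds in $L$. On the other hand, a lift of Frobenius on a $p$-torsion-free ring gives a ring map $B\to W(B)$ splitting the projection \cite{Joy85}. The composite $B\to W(B)\to W(k)$ is surjective modulo $p$, hence surjective. So $K$ is a residue field of $B[1/p]$. This proves (3).

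Assume (3). We first show that, for each $p$, some order in $A\otimes\Q_p$ has an $E_\infty$-lift. Write $A\otimes\Q_p=\prod_iA_i$, where $A_i$ is local with residue field $L_i$. For each $i$ choose an index $j(i)$ such that $L_{j(i)}$ is unramified, together with an embedding $L_{j(i)}\to L_i$. If $L_i$ is unramified, take $j(i)=i$ and the identity. These embeddings lift to the $A_i$ by Hensel's lemma.

For each unramified $K=L_j$, with ring of integers $W$, the product $\prod_{j(i)=j}A_i$ is now a $K$-algebra. It is augmented by the projection to $A_j$ followed by $A_j\to K$. Choose a $W$-lattice $I$ in the augmentation ideal which is closed under multiplication. Then $W\oplus p^6I$ is an order in this product, and it lifts by Theorem \ref{nonunital}. The product of these orders over $j$ is the required order in $A\otimes\Q_p$.

Next we treat almost all primes with a single order. Write $A=A_s\oplus\mathfrak n$, where $A_s$ is an \'etale subalgebra and $\mathfrak n$ is the nilradical, with $\mathfrak n^N=0$. Let $\mathcal O$ be the maximal order of $A_s$, and choose an $\mathcal O$-lattice $\mathfrak n_0\subset\mathfrak n$ which is closed under multiplication. Put $\Lambda_0=\mathcal O\oplus\mathfrak n_0$. If $p\geq N$ is unramified in $\mathcal O$, then $\Lambda_0\otimes\Z_p$ is a product of rings $W\oplus I$ with $I^p=0$. It lifts by Proposition \ref{nilpotent}.

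There is an order $\Lambda\subset A$ which agrees with $\Lambda_0$ at these primes, and whose completions at the finitely many remaining primes are the orders constructed above. Lemma \ref{glue} applied to $\Lambda$ gives (1).
\end{proof}

\begin{cor}\label{fields}
Let $K$ be a number field.
\begin{enumerate}
\item Some order in $\Q\times K$ has an $E_\infty$-lift.
\item If $K\neq\Q$ is Galois, no finite $E_\infty$-ring has $\pi_0\otimes\Q\cong K$.
\item If $K$ is cubic, some order in $K$ has an $E_\infty$-lift if and only if no prime is totally ramified in $K$.
\end{enumerate}
\end{cor}

\begin{proof}
In (1), $\Q_p$ is a residue field at every prime. In (2), some prime ramifies by Minkowski's theorem, and then all the completions above it are ramified. In (3), a ramified prime $p$ is either totally ramified, or else $K\otimes\Q_p$ has $\Q_p$ as a factor.
\end{proof}

\begin{rem}
Part (3) applies to every cubic field of squarefree discriminant, such as $\Q[x]/(x^3-x-1)$, whose discriminant is $-23$. The order that lifts is never maximal. Indeed, the proof of Theorem \ref{classification} shows that each local factor of its $p$-completion surjects onto an unramified ring $W(k)$.
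\end{rem}

We end by showing that the unit causes no such restriction in the associative case. The unital associahedra form a cofibrant resolution of the operad for monoids \cite{MT14}, so a unital $A_\infty$-ring is the same thing as an algebra over them.

We use Stasheff's obstruction theory in the form given in \cite[\S3]{Wil26}. Let $X$ be an $A_{r-1}$-algebra in a presentably monoidal stable $\infty$-category, and let $\overline X$ be the cofibre of its unit. The structure extends to an $A_r$-structure if and only if a class in $[\Sigma^{r-3}\overline X^{\otimes r},X]$ vanishes. For $r=3$ this class is the associator.

\begin{thm}\label{associative}
Let $\Lambda$ be a unital associative $\Z_p$-algebra having a $\Z_p$-basis which contains $1$. Then the subring $\Z_p+p^2\Lambda$ has a unital $A_\infty$-lift.
\end{thm}

\begin{proof}
By Proposition \ref{adams}, $\pi_0F=\Z_p[t]$, where $t$ has weight $1$ and maps to $p\in\pi_0\Sph_p$. Let $X$ be the free graded $F$-module on a generator $1$ of weight $0$ and, for each of the other basis elements $x\in\Lambda$, a generator $t^2x$ of weight $2$. Then $\pi_0X$ is the graded ring $\Z_p[t]+t^2\Lambda[t]$. Since $X$ is free, this ring structure defines a unital multiplication on $X$ with vanishing associator.

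For $r\geq4$, the obstruction group is a product of copies of $\pi_{r-3}X_{2r}$, and $X_{2r}$ is a sum of copies of $F_{2r}$ and $F_{2r-2}$. As $0<r-3<\fr23(2r-2)-1$, this group vanishes by Proposition \ref{adams}. So $X$ is an $A_\infty$-algebra over $F$. Forget the grading and extend scalars along $\bigoplus_wF_w\to\Sph_p$. The result is a free $\Sph_p$-module whose $\pi_0$ is $\Z_p+p^2\Lambda$.
\end{proof}

At an unramified prime, the completed ring of integers of a number field is \'etale, so it lifts. Theorem \ref{associative} and Lemma \ref{glue} therefore give the following contrast with Corollary \ref{fields}.

\begin{cor}\label{last}
Let $K$ be a number field with ring of integers $\mathcal O_K$, and let $D$ be the product of its ramified primes. Then the order $\Z+D^2\mathcal O_K$ has a unital $A_\infty$-lift.
\end{cor}

\end{document}
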